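\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bJ}{\overline{J}}
\newcommand{\Var}{\mathrm{Var}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Construction and stochastic quantization of the self-avoiding membrane measure in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the continuum measure of a two-dimensional tethered membrane in $\R^3$ with bending energy, polynomial elastic energy and Edwards self-repulsion, for every coupling constant $\lambda>0$. We also prove that it is the invariant measure of an ergodic diffusion. The self-intersection local time of the surface diverges in every even Wiener chaos, so it cannot be renormalized in $L^2$ by constants or by polynomials of bounded degree. We renormalize it by one explicit local counterterm, whose profile solves a Helmholtz equation. Following the work of Albeverio, Kusuoka, Liang and Nakashima \cite{AKLN} on the three-dimensional polymer measure, we control the interaction through its behavior under smooth shifts. Bounds which are uniform in the shift give the measure. H\"older continuity in the shift gives the closability of the Dirichlet form, without an integration by parts formula.
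\end{abstract}

\noindent{\bf Key words:} Self-avoiding membrane, self-intersection local time, renormalization, quasi-invariance, Dirichlet forms.

\section{Introduction}

\subsection{Membrane measure}

A tethered membrane is a two-dimensional network of monomers with fixed connectivity. In a continuum description it is a map $\omega$ from a reference surface to $\R^3$. We take the torus $\T=\R^2/\Z^2$ as the reference surface. The membrane resists bending and stretching, and different monomers repel each other when they meet. The Landau--Ginzburg model of Paczuski, Kardar and Nelson \cite{PKN88} combines these three effects in the formal probability measure
\begin{align}\label{eq:formal}
N^{-1}\exp\left(-\frac1{8\pi}\int_\T|\Delta\omega|^2\dd x-\int_\T P(\nabla\omega)\dd x-\lambda\iint_{\T\times\T}\delta_0(\omega(x)-\omega(y))\dd x\dd y\right)\dd\omega .
\end{align}
Here $P(M)=\tau|M|^2+g_1|M^{\top}M|^2+g_2|M|^4$ for $M\in\R^{3\times2}$. The coefficient $1/(8\pi)$ can be changed by rescaling $\omega$.

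For polymer chains the corresponding construction problem is classical. Varadhan \cite{Var69} solved it in the plane by subtracting the mean of the self-intersection local time. Westwater \cite{Wes80} and Bolthausen \cite{Bol93} constructed the polymer measure in $\R^3$. For fractional Brownian motion see \cite{HN05,GOSS11}. In all these constructions the counterterms are constants.

Self-avoiding tethered surfaces were introduced by Kantor, Kardar and Nelson \cite{KKN86}. The version of \eqref{eq:formal} with energy $\int|\nabla\omega|^2$ and no bending term has been studied by expansions in which the internal dimension is a continuous parameter \cite{KN87,AL87}. David, Duplantier and Guitter established its renormalizability to all orders of perturbation theory \cite{DDG97}; see \cite{Dup04} for a review. In internal dimension two that energy alone defines a random distribution, and it is the bending term which makes $\omega$ a continuous surface. On the mathematical side, intersection local times of random fields away from the diagonal go back to Rosen \cite{Ros84}, and Mueller and Neuman \cite{MN23} estimated the radius of self-repelling lattice manifolds. To our knowledge, the problem of constructing \eqref{eq:formal} with $\lambda>0$ has remained open.

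We now define the approximations. Let $X$ be the Hilbert space of functions in $L^2(\T;\R^3)$ with mean zero. Let $\nu_0$ be the centered Gaussian measure on $X$ whose three components are independent with covariance
\[
4\pi\sum_{k\in2\pi\Z^2\setminus\{0\}}|k|^{-4}e^{ik\cdot(x-y)} .
\]
It is carried by continuous functions, and we write $E$ for its expectation. We allow $P$ to be zero, or any polynomial of degree $2m\ge2$ on $\R^{3\times2}$ whose homogeneous part of degree $2m$ is positive away from the origin. The elastic energy is the usual Wick polynomial $V=\int_\T{:}P(\nabla\omega){:}\,\dd x$ (see Appendix \ref{app:V}).

Let $p_u(z)=(2\pi u)^{-3/2}e^{-|z|^2/2u}$ on $\R^3$, and let $|x-y|$ denote the distance in $\T$. As in \cite{Bol93,AKLN}, we remove a neighborhood of the diagonal and set
\[
J^\e(\omega):=\lim_{u\searrow0}\iint_{|x-y|\ge\e}p_u(\omega(x)-\omega(y))\dd x\dd y .
\]
The limit exists in $L^q(\nu_0)$ for all $q<\infty$ by Lemma \ref{lem:rosen} below. For $t\ge1$, $x\in\T$ and $\theta$ in the unit circle $S^1$, define the difference quotient
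\[
z_t(f)=z_t(f;x,\theta):=e^t\left(f(x+\tfrac12e^{-t}\theta)-f(x-\tfrac12e^{-t}\theta)\right).
\]
The counterterm is built from the functions
\begin{align}\label{eq:U}
K(z):=\frac{\cos(\sqrt2|z|)}{2\pi|z|},\qquad U_u:=p_u*K,\qquad U:=U_1 .
\end{align}
The function $U$ is smooth, bounded and radial, and it solves $(1+\frac12\Delta)U=-p_1$. For $\e=e^{-T}$ with $T\ge2$, let
\begin{align}
\bJ^\e(\omega)&:=J^\e(\omega)+\frac1\e\int_\T\int_{S^1}U(z_{T-1}(\omega;x,\theta))\,\dd\theta\dd x,\label{eq:Jbar}\\
\nu_{\e,\lambda}&:=E\big[e^{-V-\lambda\bJ^\e}\big]^{-1}e^{-V-\lambda\bJ^\e}\nu_0,\notag
\end{align}
where $\dd\theta$ is arc length. The added term couples only monomers at distance $e\e$. Thus it is a correction of the tethering potential at the scale of the cutoff.

\subsection{Stochastic quantization}

The stochastic quantization of \eqref{eq:formal}, in the sense of Parisi and Wu \cite{PW81}, is its Langevin dynamics. For self-avoiding membranes this is known as the Rouse dynamics, and it has been studied perturbatively in \cite{Wie98}.

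For polymer measures, reversible diffusions were obtained by Dirichlet forms in \cite{AHRZ99} in the plane and in \cite{AKLN} in three dimensions; see \cite{BFSS18} for a fractional case. The difficulty is that no logarithmic derivative of the measure is available. The idea of \cite{AKLN} is to estimate instead the change of the interaction under a smooth shift $\omega\mapsto\omega+sh$. Rosen's Fourier method \cite{Ros83} gives moment bounds which are H\"older continuous in $s$. Kolmogorov's theorem then yields continuous Radon--Nikodym derivatives, and these suffice for closability \cite{AR90}.

We use this idea for the dynamics. We also use it for the construction of the measure, where the shift is the large-scale part of $\omega$ itself.

\subsection{Main results}

Our first result is the existence of the membrane measure.

\begin{theorem}\label{thm:measure}
\begin{enumerate}
\item As $\e\searrow0$, $\bJ^\e$ converges in $L^q(\nu_0)$, for every $q<\infty$, to a random variable $\bJ$. Moreover, $\sup_\e E[e^{-\lambda\bJ^\e}]<\infty$ for every $\lambda>0$.
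\item For every $\lambda>0$, the measures $\nu_{\e,\lambda}$ converge in total variation to
\[
\nu_\lambda:=E\big[e^{-V-\lambda\bJ}\big]^{-1}e^{-V-\lambda\bJ}\nu_0 ,
\]
and their densities converge in $L^q(\nu_0)$ for every $q<\infty$.
\item For every $\lambda>0$, the measure $\nu_\lambda$ is not Gaussian.
\end{enumerate}
\end{theorem}

The next statement shows why a counterterm of a new kind is needed.

\begin{proposition}\label{prop:div}
\begin{enumerate}
\item For every integer $k\ge0$, the $L^2$-norm of the projection of $J^\e$ on the Wiener chaos of order $2k$ tends to infinity as $\e\searrow0$.
\item Let $\lambda>0$. There are $c,C>0$ such that, under $E[e^{-\lambda J^\e}]^{-1}e^{-\lambda J^\e}\nu_0$, the probability of the event $\{c\log\frac1\e\le\|\omega\|_X\le C\log\frac1\e\}$ tends to one. In particular, these measures have no weak limit points as $\e\searrow0$.
\end{enumerate}
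\end{proposition}

We turn to the dynamics. Let $\cF C_b^\infty$ consist of the functions $f(\langle l_1,\cdot\rangle_X,\dots,\langle l_k,\cdot\rangle_X)$ with $f\in C_b^\infty(\R^k)$ and $l_i\in X$, and let $D$ be the gradient in $X$. Since $\nu_\lambda$ is equivalent to $\nu_0$, it has full support. Hence
\[
\cE(F,G):=\int\langle DF,DG\rangle_X\,\dd\nu_\lambda,\qquad F,G\in\cF C_b^\infty,
\]
is a well-defined form on $L^2(\nu_\lambda)$.

\begin{theorem}\label{thm:diff}
Let $\lambda>0$. The form $(\cE,\cF C_b^\infty)$ is closable. Its closure is a Dirichlet form associated with a conservative $\nu_\lambda$-symmetric diffusion on $X$. The semigroup $(\mathsf T_t)$ of this diffusion is ergodic: $\mathsf T_tF\to\int F\dd\nu_\lambda$ in $L^2(\nu_\lambda)$ as $t\to\infty$, for all $F\in L^2(\nu_\lambda)$.
\end{theorem}

This is a consequence of the following result. We write $\tau_h(\omega)=\omega+h$.

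\begin{theorem}\label{thm:qi}
Let $\lambda>0$ and let $h\in X$ be smooth. The process $(\bJ(\omega+sh))_{s\in\R}$ has a continuous version. The measures $\nu_\lambda\circ\tau_{sh}^{-1}$ are equivalent to $\nu_\lambda$, and their Radon--Nikodym derivatives have a version which is positive and continuous in $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
The argument is that of \cite{AR90,AHRZ99,AKLN}. Let $(e_k)$ be the real trigonometric basis of $X$. The corresponding coordinates are independent under $\nu_0$. Fix $k$ and disintegrate $\nu_\lambda$ along the lines parallel to $e_k$. By Theorem \ref{thm:qi}, Appendix \ref{app:V} and Fubini's theorem, almost every conditional measure has a positive continuous Lebesgue density.

Suppose that $F_n\in\cF C_b^\infty$, that $F_n\to F$ in $L^2(\nu_\lambda)$, and that $DF_n\to G$ in $L^2(\nu_\lambda;X)$. Along a subsequence, both convergences hold in $L^2_{\rm loc}$ on almost every line. Hence $\langle G,e_k\rangle_X$ is the weak derivative of $F$ on almost every line. If $F=0$, then $G=0$, which proves closability. If $G=0$, then for each $k$ the function $F$ agrees almost surely with a function which does not involve the $k$-th coordinate. It is then constant by Kolmogorov's zero-one law. So the kernel of the generator consists of the constants, and ergodicity follows from the spectral theorem.

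The closure of a closable gradient form on $\cF C_b^\infty$, for a probability measure of full support on a separable Hilbert space, is a local quasi-regular Dirichlet form and is associated with a diffusion \cite[Section IV.4b, Theorems IV.3.5 and V.1.11]{MR92}. The diffusion is conservative because $\cE(1,1)=0$.
\end{proof}

\begin{rem}
The counterterm does not change the interaction between distant monomers. If $h$ and $h'$ are smooth with disjoint supports, then
$\bJ(\omega+h+h')-\bJ(\omega+h)-\bJ(\omega+h')+\bJ(\omega)$
equals the same expression with $J^\e$ in place of $\bJ$, for all small $\e$. Indeed, a pair of nearby points cannot meet both supports.
\end{rem}

\begin{rem}
Our results concern the removal of the short-distance cutoff for a membrane of fixed size. They do not decide whether large membranes are flat or crumpled, and we do not compare different cutoffs.
\end{rem}

\subsection{Strategy of the proofs of Theorems \ref{thm:measure} and \ref{thm:qi}}

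In polar coordinates, the pairs at distance $e^{-t}$ contribute $e^t\iint\delta_0(z_t(\omega))\dd\theta\dd x\,\dd t$ to $J^\e$. The components of $z_t(\omega)$ have variance close to $t+c$ for a constant $c$. After a smooth shift $h$, the mean of the integrand is therefore close to $e^tp_{t+c}(\partial_\theta h(x))$. Thus the divergence depends on the shift, in contrast with the case of polymers. The counterterm is chosen so that
\begin{align}\label{eq:identity}
\int_T^{T'}e^tp_{t+c}(z)\dd t+e^{T'}U_{T'+c}(z)-e^TU_{T+c}(z)=0
\end{align}
for all $z\in\R^3$ and $T'\ge T>-c$. This is an analogue of the Tanaka--Rosen formula (see \cite{Yor85}), with the logarithm of the scale in the role of time.

It remains to control the fluctuations. At scale $e^{-n}$ there are $e^{2n}$ squares, each contributing about $e^{-n}$. By power counting alone, every scale would contribute a variance of order one, as for the polymer in $\R^3$. However, the local slope of the surface is a Gaussian matrix of size $\sqrt n$. Averaging over this matrix and over $\theta$ reduces the variance to $O(n^{-7/6})$. This is summable, and different scales are almost orthogonal.

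We prove the variance bound in the presence of an arbitrary smooth shift. We can then condition on the large scales and apply exponential inequalities for independent variables which are bounded below. This last step is in the spirit of Le Gall's argument for planar Brownian motion \cite{LeG94}.

\subsection{Organization of the paper}

In Section \ref{sec:2} we decompose the Gaussian field into scales and apply Rosen's method. Section \ref{sec:3} contains the variance estimate, and Section \ref{sec:4} turns it into moment estimates. Section \ref{sec:5} gives the remaining proofs of the main results. Some explicit calculations are in the Appendix.

We write $\|\cdot\|_q$ for the $L^q$-norm of a random variable and $\|\cdot\|_\infty$ for the supremum norm of a function. Constants implicit in $\lesssim$ may depend on $q$. They never depend on the scales, on the sets of integration, or on the background function $\varphi$. The variance of an $\R^3$-valued Gaussian variable means that of one component. All our interaction functionals are unchanged when a constant is added to the field.

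\section{Some estimates of self-intersection local times in Gaussian space}\label{sec:2}

\subsection{Decomposition into scales}

We use a decomposition of finite range, a standard tool of constructive field theory (see e.g.\ \cite{BGM04}). Fix a smooth radial function $\psi\ge0$ on $\R^2$, supported in $\{|x|<\frac14\}$, with $\int(\partial_1\psi)^2=1$. By Plancherel's formula, $\int_0^\infty\rho^3|\hat\psi(\rho k)|^2\dd\rho=4\pi|k|^{-4}$. Let $W$ be an $\R^3$-valued white noise on $\T\times(0,1]$. For real $j\ge0$, let $\zeta_j$ be the continuous version of
\[
\zeta_j(x):=\int_{\T\times(0,e^{-j}]}\psi\Big(\frac{x-y}\rho\Big)\rho^{-1/2}\,W(\dd y,\dd\rho).
\]
Let $\omega_0$ be an independent centered stationary Gaussian field with independent components, whose covariance has Fourier coefficients $1_{\{k\ne0\}}\int_1^\infty\rho^3|\hat\psi(\rho k)|^2\dd\rho$. Up to an additive constant, $\omega:=\omega_0+\zeta_0$ has law $\nu_0$, and we use this realization from now on.

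The field $\omega_j:=\omega-\zeta_j$ is smooth. It is measurable with respect to the $\sigma$-algebra $\cF_j$ generated by $\omega_0$ and the noise with $\rho>e^{-j}$, while $\zeta_j$ is independent of $\cF_j$. We write $E_j=E[\,\cdot\,|\cF_j]$ and
\[
\Gamma_j(\varphi):=1+e^{-2j}\|\nabla^3\varphi\|_\infty .
\]
The following lemma is proved in Appendix \ref{app:field}.

\begin{lemma}\label{lem:field}
Let $0\le j\le i$, $t\ge1$ and $x\in\T$.
\begin{enumerate}
\item $\zeta_j(x)$ depends only on the noise within distance $\frac14e^{-j}$ of $x$, and has variance $ce^{-2j}$ for a constant $c>0$. For $r\le e^{-j}$, its conditional variance given $\{\zeta_j(y):|y-x|\ge r\}$ is at least $cr^2$.
\item $z_t(\zeta_j)$ has variance $w(t-j)$, where $w$ is positive and increasing, and $w(s)=s+c_0+O(e^{-2s})$ for $s\ge-1$. The variance of $\partial_\theta(\zeta_j-\zeta_i)(x)$ is $i-j$.
\item $\big\|\sup_{|y-x|\le2e^{-i}}|\nabla^3(\zeta_j-\zeta_i)(y)|\big\|_q\lesssim e^{2i}$. Also, $\|\Gamma_j(\omega_j)\|_q\le C\sqrt{q(1+j)}$ with $C$ independent of $q\ge1$.
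\item If $t\ge j+2$, then $z_t(\zeta_j;x,\theta)=M\theta+\beta(\theta)$ for all $\theta\in S^1$. Here $M$ is a $3\times2$ matrix of independent centered Gaussian entries with a common variance $\sigma^2\asymp t-j$, and $\beta$ is independent of $M$.
\end{enumerate}
\end{lemma}

\subsection{J. Rosen's method}

Let $n\ge0$ be real. Let $\mathcal D$ be a Borel set of pairs $(x,y)$ with $|x-y|\ge e^{-n-1}$, such that all the points $x,y$ lie in one ball of radius $2e^{-n}$. For $v\in(0,1]$ put
\[
\Lambda_v(f):=e^n\iint_{\mathcal D}p_{ve^{-2n}}(f(x)-f(y))\dd x\dd y .
\]

\begin{lemma}\label{lem:rosen}
Let $\varphi$ be continuous and $q<\infty$. As $v\searrow0$, $\Lambda_v(\varphi+\zeta_n)$ converges in $L^q$ to a limit $\Lambda_0(\varphi+\zeta_n)\ge0$. For $v\in[0,1]$ and $h\in C^1$,
\begin{align}\label{eq:rosen}
\|\Lambda_v(\varphi+\zeta_n)\|_q\lesssim1,\qquad
\|\Lambda_v(\varphi+h+\zeta_n)-\Lambda_0(\varphi+\zeta_n)\|_q\lesssim(\sqrt v+\|\nabla h\|_\infty)^{1/8}.
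\end{align}
If moreover $j\le n-2$ and $|x-y|\le e^{-n}$ on $\mathcal D$, then
\begin{align}\label{eq:loggain}
\|\Lambda_0(\varphi+\zeta_j)\|_2\lesssim(n-j)^{-3/4}.
\end{align}
\end{lemma}

Since the bounds are uniform in $\varphi$, conditioning on $\cF_n$ shows that the convergence and \eqref{eq:rosen} remain true when $\zeta_n$ is replaced by $\omega$, or by $\zeta_j$ with $j\le n$. In particular $J^\e$ is well defined.

\begin{proof}
{\bf (Step 1)} We multiply all lengths, in $\T$ and in $\R^3$, by $e^n$. Then $\Lambda_v(f)=\iint_{\mathcal D}p_v(f(x)-f(y))$. After splitting $\mathcal D$ into a bounded number of pieces, we may assume that $\mathcal D\subset O\times O'$, where $O$ and $O'$ have diameter at most $\frac1{100}$ and distance at least $\frac14$. For the proof of \eqref{eq:rosen} we condition on $\zeta_n-\zeta_{n+1}$ and add it to $\varphi$. The remaining rescaled field $\zeta$ has independent restrictions to $O$ and $O'$.

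\medskip\noindent{\bf (Step 2)} Let $q$ be even, let $v,v'\in(0,1]$, and put $\eta=\sqrt v+\sqrt{v'}+\|\nabla h\|_\infty$. For $(x,y)\in\mathcal D$ and $\xi\in\R^3$,
\[
\big|e^{i\xi\cdot(h(x)-h(y))-v|\xi|^2/2}-e^{-v'|\xi|^2/2}\big|\lesssim(\eta|\xi|)^{1/8}.
\]
For $\mathbf x=(x_1,\dots,x_q)$ let $Q_{\mathbf x}(\boldsymbol\xi)$ be the variance of $\sum_i\xi_i\cdot\zeta(x_i)$, and let
\[
I(\mathbf x):=\int_{\R^{3q}}\prod_i|\xi_i|^{1/8}e^{-Q_{\mathbf x}(\boldsymbol\xi)}\dd\boldsymbol\xi .
\]
In the Fourier representation of $p_v$, the function $\varphi$ contributes only a factor of modulus one. Hence, by independence and the Cauchy--Schwarz inequality,
\begin{align}
E\big[(\Lambda_v(\varphi+h+\zeta)-\Lambda_{v'}(\varphi+\zeta))^q\big]
&\lesssim\eta^{q/8}\int_{O^q}\int_{O'^q}\int_{\R^{3q}}\prod_i|\xi_i|^{1/8}e^{-\frac12Q_{\mathbf x}-\frac12Q_{\mathbf y}}\dd\boldsymbol\xi\dd\mathbf y\dd\mathbf x\notag\\
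&\le\eta^{q/8}\int_{O^q}I(\mathbf x)^{1/2}\dd\mathbf x\int_{O'^q}I(\mathbf y)^{1/2}\dd\mathbf y.\label{eq:CS}
\end{align}

\noindent{\bf (Step 3)} We bound $I$ by local nondeterminism (cf.\ \cite{Pit78}). Let $d_i=\min_{k\ne i}|x_i-x_k|$, let $r_1=1$, and let $r_i=\min_{k<i}|x_i-x_k|$ for $i\ge2$. By Lemma \ref{lem:field}(i), $Q_{\mathbf x}(\boldsymbol\xi)\gtrsim d_i^2|\xi_i|^2$ for every $i$. By the same lemma, the covariance matrix of one component of $(\zeta(x_i))_i$ has determinant $\gtrsim\prod r_i^2$. Therefore
\[
I(\mathbf x)\lesssim\prod_id_i^{-1/8}\int Q_{\mathbf x}^{q/16}e^{-Q_{\mathbf x}}\dd\boldsymbol\xi\lesssim\prod_id_i^{-1/8}r_i^{-3}.
\]
If $x_k$ is a nearest neighbor of $x_i$, then $d_i\ge r_{i\vee k}$. Among distinct points of the plane, each is a nearest neighbor of at most six others. So $\prod d_i\ge\prod r_i^7$, and $I(\mathbf x)^{1/2}\lesssim\prod r_i^{-31/16}$.

Integrating successively in $x_q,\dots,x_1$, we see that the integrals in \eqref{eq:CS} are bounded. This proves the convergence and the second bound in \eqref{eq:rosen}. The first bound follows by taking $v'=1$ and $h=0$, because $\Lambda_1$ is bounded.

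\medskip\noindent{\bf (Step 4)} To prove \eqref{eq:loggain}, let $Z_1,Z_2$ be the increments of the rescaled field $\varphi+\zeta_j$ over two pairs $(x_1,y_1),(x_2,y_2)\in\mathcal D$. By Lemma \ref{lem:field}(i) and (ii),
\[
\Var(Z_1)\gtrsim n-j,\qquad \Var(Z_2|Z_1)\gtrsim(|x_1-x_2|\vee|y_1-y_2|)^2 .
\]
Thus $E[p_v(Z_1)p_v(Z_2)]\lesssim(n-j)^{-3/2}(|x_1-x_2|\vee|y_1-y_2|)^{-3}$. The singularity is integrable in four variables. It remains to integrate and let $v\searrow0$.
\end{proof}

\section{Some estimates of the renormalized local time under shifts}\label{sec:3}

For a square $B\subset\T$ and $2\le T\le T'$, define
\[
S^B_{T,T'}(f):=\int_B\int_{S^1}\left(\int_T^{T'}e^t\delta_0(z_t(f))\dd t+e^{T'}U(z_{T'-1}(f))-e^TU(z_{T-1}(f))\right)\dd\theta\dd x .
\]
The term with $\delta_0$ means the local time over the pairs with midpoint in $B$ and distance in $[e^{-T'},e^{-T}]$, as defined by Lemma \ref{lem:rosen}. We omit $B$ if $B=\T$. Writing $\bJ_T$ for $\bJ^\e$ with $\e=e^{-T}$, we have $S_{T,T'}=\bJ_{T'}-\bJ_T$.

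The aim of this section is the following lemma. Here and below, $T_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:var}
Let $T_0\le T\le T'\le1.1T$ and $j=0.6T$. Let $B$ be a square of side at least $e^{-T}$, let $\varphi\in C^3$, and put $\Gamma=\Gamma_j(\varphi)$. Then
\begin{align}\label{eq:var}
\Var\big(S^B_{T,T'}(\varphi+\zeta_j)\big)^{1/2}\lesssim|B|^{1/2}\big(T^{-1/15}+e^{-0.3T}\Gamma\big).
\end{align}
If $\|h\|_{C^3}\le1$, then also
\begin{align}\label{eq:varh}
\Var\big(S^B_{T,T'}(\varphi+h+\zeta_j)-S^B_{T,T'}(\varphi+\zeta_j)\big)^{1/2}\lesssim|B|^{1/2}\,T\,\Gamma\,\|h\|_{C^3}^{1/16}.
\end{align}
\end{lemma}

\subsection{Estimates at one scale}

We need the identity \eqref{eq:identity} and the following bounds, all proved in Appendix \ref{app:U}. For every $k\ge0$ and $u_0>0$,
\begin{align}
|\nabla^kU_u(z)|+|\nabla^kp_u(z)|&\le C_{k,u_0}(1+|z|)^{-1},&&u\ge u_0,\label{eq:Udecay}\\
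\|U_u\|_\infty&\le Cu^{-3/2},&&u\ge1.\label{eq:Usup}
\end{align}

In this subsection we fix $2\le n\le n'\le n+1$ and write $A^B=S^B_{n,n'}$. For $0\le i\le n$ we have $E[A^B(\varphi+\zeta_i)]=\int_B\int_{S^1}m_i(\varphi;x,\theta)\dd\theta\dd x$, where
\begin{align}
m_i(\varphi):={}&\int_n^{n'}e^tp_{w(t-i)}(z_t(\varphi))\dd t\notag\\
&+e^{n'}U_{1+w(n'-1-i)}(z_{n'-1}(\varphi))-e^nU_{1+w(n-1-i)}(z_{n-1}(\varphi)).\label{eq:m}
\end{align}
From \eqref{eq:Udecay} we get the crude bounds
\begin{align}\label{eq:mcrude}
|m_i(\varphi)|\lesssim e^n,\qquad|m_i(\varphi+h)-m_i(\varphi)|\lesssim e^n\|\nabla h\|_\infty .
\end{align}
The counterterm improves the first of them as follows.

\begin{lemma}\label{lem:cancel}
Let $0\le i\le n$, $\varphi\in C^3$, and $\gamma:=1+e^{-2i}\sup_{|y-x|\le2e^{-n}}|\nabla^3\varphi(y)|$. Then
\[
|m_i(\varphi;x,\theta)|\lesssim e^{2i-n}\min\left\{\gamma,\ \frac{\gamma^2}{1+|\partial_\theta\varphi(x)|}\right\}.
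\]
\end{lemma}

\begin{proof}
Put $z=\partial_\theta\varphi(x)$ and let $t\in[n-1,n+1]$. The difference quotient is centered, so Taylor's formula and Lemma \ref{lem:field}(ii) give
\[
|z_t(\varphi)-z|\lesssim e^{-2(n-i)}\gamma,\qquad|w(t-i)-(t-i+c_0)|\lesssim e^{-2(n-i)} .
\]
Every $z'$ on the segment from $z$ to $z_t(\varphi)$ satisfies
\[
(1+|z'|)^{-1}\lesssim\chi:=\min\{1,\gamma/(1+|z|)\}.
\]

Choose $l_0$ so that $l_0+c_0\ge1$. If $n-i\le l_0$, then each term of \eqref{eq:m} is $O(e^n\chi)$ by \eqref{eq:Udecay}, which is enough.

If $n-i>l_0$, we replace in \eqref{eq:m} each $z_t(\varphi)$ by $z$ and each $w(s)$ by $s+c_0$. The resulting expression is zero, by \eqref{eq:identity} with $c=c_0-i$. Both $p_u$ and $U_u$ solve $\partial_u=\frac12\Delta$. Hence the mean value theorem and \eqref{eq:Udecay} bound the error by a constant times $e^ne^{-2(n-i)}\gamma\chi$.
\end{proof}

The next lemma estimates the contribution of one small square. It does not use the cancellation.

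\begin{lemma}\label{lem:square}
Let $b$ be a square of side at most $e^{-n}$, let $0\le j\le n-3$, and let $Y=\varphi+\zeta_j$ with $\varphi$ continuous. Then, for $h\in C^1$ and $l\ge0$,
\begin{enumerate}
\item $\|A^b(Y)\|_q\lesssim e^{-n}$ and $\|A^b(Y+h)-A^b(Y)\|_q\lesssim e^{-n}\|\nabla h\|_\infty^{1/8}$;
\item $\|A^b(Y)-E_{n+l}A^b(Y)\|_2\lesssim e^{-n}e^{-l/64}$;
\item $\|A^b(Y)\|_2\lesssim e^{-n}(n-j)^{-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term with $\delta_0$ has the form $e^{-n}\Lambda_0(Y)$, and $U$ is bounded and Lipschitz. So (i) follows from \eqref{eq:rosen}.

For (ii), replace $\Lambda_0$ by $\Lambda_v$, and then replace $Y$ by $Y-\zeta_{n+l}$ in all three terms. The result is $\cF_{n+l}$-measurable. The Lipschitz constant of $p_v$ is $O(v^{-2})$, and $e^n\|\zeta_{n+l}(x)\|_2\lesssim e^{-l}$. Thus the error in $L^2$ is $O(e^{-n}(v^{1/16}+v^{-2}e^{-l}))$. We take $v=e^{-l/4}$ and recall that $E_{n+l}$ is an orthogonal projection.

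For (iii), the term with $\delta_0$ is covered by \eqref{eq:loggain}. It remains to show that, for fixed $x$ and $t\in[n-1,n]$,
\begin{align}\label{eq:angle}
E\left[\left(\int_{S^1}U(z_t(Y;x,\theta))\dd\theta\right)^2\right]\lesssim(n-j)^{-4/3}.
\end{align}
We use Lemma \ref{lem:field}(iv), add $z_t(\varphi)$ to $\beta$, and condition on $\beta$. A Gaussian vector $Z$ in $\R^3$ with covariance $\sigma^2\mathrm{Id}$ and arbitrary mean satisfies
\begin{align}\label{eq:negmom}
\||Z|^{-1}\|_{5/2}\lesssim\sigma^{-1}.
\end{align}
Let $\alpha$ be the angle between $\theta$ and $\theta'$, and put
\[
G(\theta,\theta'):=E\big[U(M\theta+\beta(\theta))\,U(M\theta'+\beta(\theta'))\,\big|\,\beta\big].
\]
By \eqref{eq:Udecay}, \eqref{eq:negmom} and the Cauchy--Schwarz inequality, $|G|\lesssim\sigma^{-2}$.

Given $M\theta$, the vector $M\theta'$ has variance $\sigma^2\sin^2\alpha$. The conditional mean of the second factor is therefore a value of $U_{1+\sigma^2\sin^2\alpha}$. So \eqref{eq:Usup} also gives $|G|\lesssim\sigma^{-1}(\sigma|\sin\alpha|)^{-3}$.

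We use the first bound when $|\sin\alpha|\le\sigma^{-2/3}$ and the second otherwise. Then $\iint|G|\dd\theta\dd\theta'\lesssim\sigma^{-8/3}$, which is \eqref{eq:angle}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:var}}

Let $Y=\varphi+\zeta_j$, so that $E_j=E$ on functions of $Y$. We write
\[
S:=S^B_{T,T'}(Y)=\sum_nA_n,\qquad A_n:=S^B_{n,(n+1)\wedge T'}(Y),
\]
where $n$ runs over the points of $T+\{0,1,2,\dots\}$ below $T'$. Let $D_n$ be the change of $A_n$ when $Y$ is replaced by $Y+h$. We abbreviate $[Z]:=|B|^{-1/2}\|Z\|_2$.

\medskip\noindent{\bf (Step 1)} We first treat the small scales. Divide $B$ into $O(|B|e^{2n})$ equal squares $b$ with side between $\frac12e^{-n}$ and $e^{-n}$. Let $j\le i\le n$. Given $\cF_i$, the contribution of $b$ depends only on the noise within distance $3e^{-i}$ of $b$. Hence it is conditionally independent of the contribution of each other square, with $O(e^{2(n-i)})$ exceptions. The same holds after $E_{n+l}$ is applied.

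We expand the conditional variance and use Lemma \ref{lem:square}, taking $i=n$ for the first line below. This gives
\begin{align}
[A_n-E_{n+l}A_n]&\lesssim e^{-l/64},\label{eq:a}\\
[A_n-E_iA_n]&\lesssim e^{n-i}T^{-2/3},\label{eq:b}\\
[D_n-E_iD_n]&\lesssim e^{n-i}\|\nabla h\|_\infty^{1/8}.\label{eq:c}
\end{align}

\noindent{\bf (Step 2)} We next treat the large scales. Let $j\le k'\le k\le n$ with $k-k'\le1$. The variable $E_kA_n$ is the integral of $m_k(\varphi+\zeta_j-\zeta_k;x,\theta)$. Given $\cF_{k'}$, this integrand has range of dependence $O(e^{-k})$ in $x$. Therefore
\[
[E_kA_n-E_{k'}A_n]\lesssim e^{-k}\sup_{x,\theta}\|m_k(\varphi+\zeta_j-\zeta_k;x,\theta)\|_2 .
\]
By Lemma \ref{lem:field}(iii), the quantity $\gamma$ of Lemma \ref{lem:cancel} satisfies $\|\gamma\|_q\lesssim1+e^{-2(k-j)}\Gamma$ here. The right-hand side is thus $O(e^{k-n}(1+e^{-2(k-j)}\Gamma))$. Summing over $k=i,i-1,\dots$ down to $j$, we obtain
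\begin{align}\label{eq:d}
[E_iA_n-EA_n]\lesssim e^{i-n}+e^{j-n}\Gamma,\qquad j\le i\le n.
\end{align}

Suppose now that $\Gamma\le e^{0.6T}$. For $k\ge0.9T$ we then have $\|\gamma\|_{20}\lesssim1$, while $\partial_\theta(\zeta_j-\zeta_k)(x)$ has variance at least $0.3T$. The second bound of Lemma \ref{lem:cancel}, H\"older's inequality and \eqref{eq:negmom} give $\|m_k\|_2\lesssim e^{2k-n}T^{-1/2}$. Keeping the previous bound for $k<0.9T$, we get
\begin{align}\label{eq:e}
[E_iA_n-EA_n]\lesssim e^{i-n}T^{-1/2}+e^{-0.1T}+e^{j-n}\Gamma\qquad\text{if }\Gamma\le e^{0.6T}.
\end{align}

\noindent{\bf (Step 3)} We prove \eqref{eq:var}. If $\Gamma>e^{0.6T}$, then \eqref{eq:b} and \eqref{eq:d} with $i=n$ give
\[
[S-ES]\lesssim T+e^{-0.4T}\Gamma\lesssim e^{-0.3T}\Gamma .
\]
So assume that $\Gamma\le e^{0.6T}$. Taking $i=n-\frac1{12}\log T$ in \eqref{eq:b} and \eqref{eq:e}, we find
\begin{align}\label{eq:onescale}
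[A_n-EA_n]\lesssim T^{-7/12}+e^{j-n}\Gamma .
\end{align}
Let $l=128\log T$ and decompose
\[
A_n-EA_n=(A_n-E_{n+l}A_n)+(E_{n+l}A_n-E_{n-l}A_n)+(E_{n-l}A_n-EA_n).
\]
By \eqref{eq:a} and \eqref{eq:d}, the first and third terms contribute $O(T^{-1}+e^{-0.4T}\Gamma)$ to $[S-ES]$. The middle term is an orthogonal projection of $A_n-EA_n$, so it obeys the bound \eqref{eq:onescale}. Two middle terms are orthogonal if their indices differ by at least $2l$. Their sum therefore contributes at most a constant times
\[
\Big(l\sum_n\big(T^{-7/12}+e^{j-n}\Gamma\big)^2\Big)^{1/2}\lesssim\sqrt{\log T}\,\big(T^{-1/12}+e^{-0.4T}\Gamma\big).
\]
This proves \eqref{eq:var}.

\medskip\noindent{\bf (Step 4)} We prove \eqref{eq:varh}. Let $\eta=\|h\|_{C^3}^{1/16}\in(0,1]$ and $i=\max\{j,n+\log\eta\}$. By \eqref{eq:c}, $[D_n-E_iD_n]\lesssim\eta$. If $i=j$, then $E_iD_n=ED_n$. Otherwise \eqref{eq:d}, applied to $\varphi$ and to $\varphi+h$, gives $[E_iD_n-ED_n]\lesssim e^{i-n}\Gamma=\eta\Gamma$. Summing over $n$ completes the proof. \qed

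\section{Some moment estimates with respect to $\nu_0$}\label{sec:4}

We now apply Lemma \ref{lem:var} with the random shift $\varphi=\omega_j+h$.

\begin{theorem}\label{thm:block}
Let $T_0\le T\le T'\le1.1T$ and $S=S_{T,T'}$. Let $q<\infty$ and $R>0$. Suppose that $h,h'$ are smooth with $C^3$-norms at most $R$, and that $\|h-h'\|_{C^3}\le1$. Then
\begin{enumerate}
\item $\|S(\omega+h)\|_q\le C_{q,R}\,T^{-1/15}$;
\item $\|S(\omega+h)-S(\omega+h')\|_q\le C_{q,R}\,T^2\|h-h'\|_{C^3}^{1/16}$;
\item $E[e^{-\mu S(\omega)}]\le C$ for $0\le\mu\le T^{1/15}$, where $C\ge1$ is an absolute constant.
\end{enumerate}
\end{theorem}

We use the inequalities of Marcinkiewicz--Zygmund and Rosenthal. For independent centered variables $Z_B$ and $q\ge2$, they read
\begin{align}\label{eq:MZR}
\Big\|\sum Z_B\Big\|_q\le C\sqrt q\,\Big\|\Big(\sum Z_B^2\Big)^{\frac12}\Big\|_q,\qquad
\Big\|\sum Z_B\Big\|_q\lesssim\Big(\sum EZ_B^2\Big)^{\frac12}+\Big(\sum E|Z_B|^q\Big)^{\frac1q},
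\end{align}
with $C$ independent of $q$.

For $i\le T$, let $\mathcal B_i$ be the partition of $\T$ into squares of side $1/\lceil e^i\rceil$. Given $\cF_i$, the variable $S^B(\omega+h)$ depends only on the noise within distance $3e^{-i}$ of $B$. Hence $\mathcal B_i$ splits into $\kappa$ classes, where $\kappa$ is an absolute constant, such that the variables in each class are independent given $\cF_i$. The same classes work for $E_jS^B$ with $j\ge i$. We always apply \eqref{eq:MZR} conditionally on $\cF_i$, and class by class.

\begin{proof}
Let $j=0.6T$ and $\Gamma=\Gamma_j(\omega_j+h)$. We may assume that $q\ge24$. In Steps 1 and 2, constants may depend on $R$.

\medskip\noindent{\bf (Step 1)} We estimate $E_jS$, where $S=S(\omega+h)$. Let $i=0.4T$. Summing the first bound of Lemma \ref{lem:cancel} over $n$ gives
\[
|E_iS|\le Ce^{-0.2T}\Gamma_i(\omega_i+h),\qquad|E_jS^B|\le C|B|e^{0.2T}\Gamma .
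\]
Apply the first inequality of \eqref{eq:MZR} to $E_jS^B-E_iS^B$, $B\in\mathcal B_i$. We have $(\sum_B|B|^2)^{1/2}\le e^{-0.4T}$. Together with Lemma \ref{lem:field}(iii), this gives
\begin{align}\label{eq:coarse}
\|E_jS\|_q\le Cq\sqrt T\,e^{-0.2T}\le Cq\,e^{-0.1T},
\end{align}
where $C$ is independent of $q$. By \eqref{eq:mcrude} we also have
\[
|E_jS(\omega+h)-E_jS(\omega+h')|\lesssim e^{1.1T}\|h-h'\|_{C^3}.
\]
The geometric mean of these two bounds, with weights $\frac{15}{16}$ and $\frac1{16}$, shows that the last difference is $O(\|h-h'\|_{C^3}^{1/16})$ in $L^q$.

\medskip\noindent{\bf (Step 2)} We estimate $S-E_jS=\sum_{B\in\mathcal B_j}Z_B$, where $Z_B=S^B-E_jS^B$. By \eqref{eq:var},
\begin{align}\label{eq:sumvar}
\Big(\sum_BE_jZ_B^2\Big)^{1/2}\lesssim T^{-1/15}+e^{-0.3T}\Gamma .
\end{align}
By Lemma \ref{lem:square}(i) and the triangle inequality, $(E_j|Z_B|^q)^{1/q}\lesssim|B|e^{T'}\le e^{-0.1T}$. There are $O(e^{1.2T})$ squares and $q\ge24$, so
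\[
\Big(\sum_BE_j|Z_B|^q\Big)^{1/q}\lesssim e^{-0.05T}.
\]
Since $\|\Gamma\|_q\lesssim\sqrt T$, Rosenthal's inequality and \eqref{eq:coarse} prove (i).

For (ii) we repeat this argument for the differences. We use \eqref{eq:varh} in place of \eqref{eq:var}, and the second bound of Lemma \ref{lem:square}(i) in place of the first. The result is
\[
O\big(T^{3/2}\|h-h'\|_{C^3}^{1/16}+e^{-0.05T}\|h-h'\|_{C^3}^{1/8}\big),
\]
which together with Step 1 proves (ii).

\medskip\noindent{\bf (Step 3)} Let $h=0$. The local time is nonnegative and $U$ is bounded, so $S^B\ge-C|B|e^{T'}$. By \eqref{eq:mcrude}, $E_jS^B\le C|B|e^{T'}$. Thus $Z_B\ge-Ce^{-0.1T}$, and $2\kappa\mu Z_B\ge-1$ if $T_0$ is large.

We apply H\"older's inequality to the $\kappa$ classes and use $e^{-x}\le1-x+x^2$ for $x\ge-1$. By \eqref{eq:sumvar},
\[
E_j\big[e^{-2\mu(S-E_jS)}\big]\le\exp\Big(4\kappa\mu^2\sum_BE_jZ_B^2\Big)\le\exp\big(C+C\mu^2e^{-0.6T}\Gamma^2\big).
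\]
For large $T_0$, the expectation of the right-hand side is bounded by Lemma \ref{lem:field}(iii). Likewise $E[e^{2\mu|E_jS|}]$ is bounded, by \eqref{eq:coarse} and the exponential series. Now (iii) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of the main results}\label{sec:5}

Let $T_k=(1.1)^kT_0$. For $T\ge T_k$ we have the finite sum
\begin{align}\label{eq:tele}
\bJ_T=\bJ_{T_k}+\sum_{l\ge k:\,T_l<T}S_{T_l,\,T_{l+1}\wedge T}.
\end{align}

\subsection{Proof of Theorem \ref{thm:measure}}

(i) The series $\sum_lT_l^{-1/15}$ converges. By \eqref{eq:tele} and Theorem \ref{thm:block}(i), $\bJ_T(\omega+h)$ is therefore Cauchy in every $L^q$ as $T\to\infty$, for each smooth $h$. Let $\bJ$ be the limit for $h=0$. The Cameron--Martin theorem identifies the limit for general $h$ with $\bJ(\omega+h)$.

Given $\lambda>0$, choose $k$ such that $\lambda\sum_{l\ge k}T_l^{-1/15}\le1$. For $T\le T_k$ we have the deterministic bound $\bJ_T\ge-2\pi\|U\|_\infty e^{T_k}$. For $T>T_k$, H\"older's inequality with exponents $T_l^{1/15}/\lambda$ and Theorem \ref{thm:block}(iii) give
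\[
E\big[e^{-\lambda(\bJ_T-\bJ_{T_k})}\big]\le\prod_{l\ge k}C^{\lambda T_l^{-1/15}}\le C .
\]
This proves (i).

\medskip\noindent(ii) By (i) and Appendix \ref{app:V}, the variables $e^{-V-\lambda\bJ^\e}$ are bounded in every $L^q$. They converge in probability to $e^{-V-\lambda\bJ}$, and hence also in every $L^q$. The limit is almost surely positive, so the normalizing constants converge to a positive number.

\medskip\noindent(iii) The logarithm of the density of a Gaussian measure equivalent to $\nu_0$ lies in the sum of the chaoses of order at most two \cite[Section 6.4]{Bog98}. Since $V$ has a finite chaos expansion, it suffices to show that $\bJ$ does not.

For smooth $h$ let $\Phi(h):=E[\bJ(\omega+h)]$. This is an even function of $h$. The mean of $\bJ_2(\omega+h)$ is bounded uniformly in $h$. So Lemma \ref{lem:cancel}, with $i=0$ and $\varphi=\omega_0+h$, gives
\[
|\Phi(h)|\lesssim1+\sum_{n\ge2}e^{-n}(1+\|\nabla^3h\|_\infty)\lesssim1+\|h\|_{C^3}.
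\]
If $\bJ$ had a finite chaos expansion, then $s\mapsto\Phi(sh)$ would be an even polynomial of at most linear growth. So $\Phi$ would be constant.

Now let $h=(f,0,0)$ and $h'=(g,0,0)$, where $f,g\ge0$ are smooth and nonzero with disjoint supports. Let $v(x,y)$ be the variance of $\omega(x)-\omega(y)$. We compare the means of $\bJ^\e(\omega+h+h')$ and $\bJ^\e(\omega+h-h')$. Since $p_u$ and $U_u$ are even, only pairs with one point in each support contribute to the difference. For small $\e$ the counterterm contains no such pair. Hence
\[
\Phi(h+h')-\Phi(h-h')=2\iint\big(p_{v(x,y)}(h(x)-h'(y))-p_{v(x,y)}(h(x)+h'(y))\big)\dd x\dd y>0,
\]
where the integral is over $\mathrm{supp}f\times\mathrm{supp}\,g$. Thus $\Phi$ is not constant. \qed

\subsection{Proof of Theorem \ref{thm:qi}}

Let $s,s'$ lie in a bounded interval and satisfy $|s-s'|\,\|h\|_{C^3}\le1$. Constants may now depend on $h$ and on this interval. We take the geometric mean of the bounds (i) and (ii) of Theorem \ref{thm:block}, with weights $\frac{61}{62}$ and $\frac1{62}$. This gives
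\[
\|S_{T_l,T_{l+1}}(\omega+sh)-S_{T_l,T_{l+1}}(\omega+s'h)\|_q\lesssim T_l^{-1/30}|s-s'|^{1/992}.
\]
The corresponding increment of $\bJ_{T_0}$ is $O(|s-s'|^{1/8})$ in $L^q$, by \eqref{eq:rosen} and the Lipschitz continuity of $U$. Summing over $l$, we obtain
\[
\|\bJ(\omega+sh)-\bJ(\omega+s'h)\|_q\lesssim|s-s'|^{1/992}
\]
for all $q<\infty$. Kolmogorov's theorem with $q>992$ yields a continuous version.

Let $H=V+\lambda\bJ$. By the Cameron--Martin theorem,
\[
\frac{\dd(\nu_\lambda\circ\tau_{sh}^{-1})}{\dd\nu_\lambda}(\omega)=\exp\left(H(\omega)-H(\omega-sh)+\frac s{4\pi}\langle\Delta^2h,\omega\rangle_X-\frac{s^2}{8\pi}\|\Delta h\|_X^2\right).
\]
Since $V(\omega-sh)$ is a polynomial in $s$, the right-hand side has a positive continuous version. \qed

\subsection{Proof of Proposition \ref{prop:div}}

Let $\e=e^{-T}$. Fix a smooth embedding $h\in X$ of $\T$ in $\R^3$, scaled so that $|h(x)-h(y)|\ge|x-y|$. By Lemma \ref{lem:field}(ii), if $|x-y|=e^{-t}$ with $t\ge1$, then $e^{2t}v(x,y)$ is bounded below by a positive constant and equals $t+O(1)$. Also,
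\begin{align}\label{eq:mean}
E[J^\e(\omega+sh)]=\iint_{|x-y|\ge\e}p_{v(x,y)}(s(h(x)-h(y)))\dd x\dd y .
\end{align}

\noindent(i) By the Cameron--Martin formula, the coefficient of $s^{2k}$ in \eqref{eq:mean} is the inner product of $J^\e$ with a fixed element of the chaos of order $2k$. On the right-hand side, the integrand of this coefficient has constant sign. The absolute value of the coefficient is at least $c_k\int_1^Te^tt^{-k-3/2}\dd t$, which tends to infinity.

\medskip\noindent(ii) For $s=2T$, the mean \eqref{eq:mean} is bounded uniformly in $T$. The Cameron--Martin formula and Jensen's inequality give $E[e^{-\lambda J^\e}]\ge e^{-C_1T^2}$.

We tilt the probability space of Section \ref{sec:2} by $e^{-\lambda J^\e}$, and call a family of events negligible if their tilted probabilities tend to zero. Since $J^\e\ge0$, events whose original probability is $O(e^{-2C_1T^2})$ are negligible. The Gaussian tail of $\|\omega\|_X$ now gives the upper bound.

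For the lower bound, let $j=0.6T$ and $L=J^\e-J^{e\e}\le J^\e$. Split $L=\sum_{B\in\mathcal B_j}L_B$ according to the midpoint of the pair. We have $L_B\ge0$, and $\sum_BE_jL_B^2\lesssim\sum_B(|B|e^T)^2\le e^{0.8T}$ by \eqref{eq:rosen}. H\"older's inequality over the classes, as in Step 3 of the proof of Theorem \ref{thm:block}, gives
\[
\log E_j[e^{-\lambda L}]\le-\lambda E_jL+C\lambda^2e^{0.8T}.
\]
Since $\int|z_t(\omega_j)|^2\dd x\le\|\nabla\omega_j\|_{L^2}^2$, Jensen's inequality gives
\[
E_jL=\int_{T-1}^Te^t\iint p_{w(t-j)}(z_t(\omega_j))\dd\theta\dd x\dd t\gtrsim e^TT^{-3/2}\exp\big(-C\|\nabla\omega_j\|_{L^2}^2/T\big).
\]
For small $c_1>0$ and large $T$, it follows that $E_j[e^{-\lambda J^\e}]\le\exp(-e^{0.9T})$ on the event $\{\|\nabla\omega_j\|_{L^2}\le3c_1T\}$. This event is therefore negligible.

Let $\Pi$ be the projection on the frequencies $0<|k|\le N$. The Gaussian vector $\nabla(1-\Pi)\omega_j$ has mean square norm $O(T)$ in $L^2$, and its covariance operator is bounded by $4\pi N^{-2}$. By Gaussian concentration, $\{\|\nabla(1-\Pi)\omega_j\|_{L^2}>c_1T\}$ is negligible for a large fixed $N$. The Fourier coefficients of $\zeta_j$ have variance $O(e^{-4j})$, so $\{\|\nabla\Pi\zeta_j\|_{L^2}>c_1T\}$ is negligible too.

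Outside these three events, $\|\nabla\Pi\omega\|_{L^2}\ge c_1T$. The mean-zero part of $\omega$ then has norm at least $c_1T/N$. \qed

\appendix
\section{Some estimates of integrals}

\subsection{Proofs of \eqref{eq:identity}, \eqref{eq:Udecay} and \eqref{eq:Usup}}\label{app:U}

In the sense of distributions on $\R^3$, $(\Delta+2)K=-2\delta_0$. Hence $\partial_uU_u=\frac12\Delta U_u=-U_u-p_u$, that is, $\partial_u(e^uU_u)=-e^up_u$. Integrating, we obtain \eqref{eq:identity}. In particular,
\[
U_u=e^{1-u}U_1-\int_1^ue^{s-u}p_s\,\dd s,
\]
which gives \eqref{eq:Usup}.

For $u=u_0$, the bound \eqref{eq:Udecay} holds because $|K(z)|\le|z|^{-1}$ and $\nabla^kp_{u_0}$ is a Schwartz function. It extends to $u>u_0$ because $\min\{1,|z|^{-1}\}$ is superharmonic, so that convolution with $p_{u-u_0}$ does not increase it.

\subsection{Proof of Lemma \ref{lem:field}}\label{app:field}

(i) The first two assertions follow from the definition. For the third, let $e^{-i}=r$. Then $\zeta_i(x)$ has variance $cr^2$, and it is independent of the pair formed by $\zeta_j-\zeta_i$ and $\{\zeta_i(y):|y-x|\ge r\}$.

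\medskip\noindent(ii) Let $\Psi(r)$ be the radial profile of $\psi*\psi$. It is smooth and even, $\Psi''(0)=-1$, and $\Psi(r)<\Psi(0)$ for $r>0$. The covariance of $\zeta_j$ at distance $r\le\frac12$ is $\int_0^{e^{-j}}\rho\Psi(r/\rho)\dd\rho$. The substitution $\rho=e^{a-t}$ shows that $z_t(\zeta_j)$ has variance $w(t-j)$, where
\[
w(s)=\int_{-\infty}^s2e^{2a}\big(\Psi(0)-\Psi(e^{-a})\big)\dd a .
\]
The integrand is positive, and equals $1+O(e^{-2a})$ as $a\to\infty$. The variance of $\partial_\theta(\zeta_j-\zeta_i)(x)$ is $\int_{e^{-i}}^{e^{-j}}\dd\rho/\rho=i-j$.

\medskip\noindent(iii) The stationary Gaussian fields $e^{-2i}\nabla^3(\zeta_j-\zeta_i)$ and $e^{-2i}\nabla^3\omega_i$ have variance $O(1)$, and their gradients have variance $O(e^{2i})$. By Dudley's entropy bound, the mean of their supremum is $O(1)$ on a ball of radius $2e^{-i}$, and $O(\sqrt{1+i})$ on $\T$. Gaussian concentration gives the moments.

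\medskip\noindent(iv) For $a=1,2$ let
\[
f_a(y,\rho):=\rho^{-5/2}(y-x)_a\,1_{\{|y-x|<\rho/2\}}\,1_{\{4e^{-t}\le\rho\le e^{-j}\}},
\]
and let $\ell=t-j-\log4\asymp t-j$. The functions $f_1,f_2$ are orthogonal in $L^2(\dd y\dd\rho)$, and both have squared norm $c'\ell$ for a constant $c'>0$.

If $|x'-x|\le e^{-t}\le\rho/4$, then the support of $\psi((x'-\cdot)/\rho)$ lies in $\{|y-x|<\rho/2\}$. Since $\psi$ is radial, the inner product of $f_a$ with the kernel of $\zeta_j(x')$ is $\ell(x'-x)_a\int\psi$. Therefore the conditional expectation of $z_t(\zeta_j;x,\theta)$ given $W(f_1)$ and $W(f_2)$ is $M\theta$, where the columns of $M$ are $(c')^{-1}(\int\psi)W(f_a)$. The remainder $\beta$ is independent of $M$.

\subsection{The elastic energy}\label{app:V}

We recall Nelson's estimate; see \cite[Chapter V]{Sim74}. Let $\omega^{(N)}$ be the part of $\omega$ with frequencies $|k|\le N$. The six entries of $\nabla\omega^{(N)}(x)$ are independent, with a common variance $\sigma_N=O(\log N)$. Put
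\[
V_N:=\int_\T(e^{-\sigma_N\Delta/2}P)(\nabla\omega^{(N)}(x))\dd x,
\]
where $\Delta$ acts on $\R^{3\times2}$. By Young's inequality, $V_N\ge-C(\log N)^m$.

The covariances of the entries of $\nabla\omega$ have Fourier coefficients $O(|k|^{-2})$. Hence, as for the two-dimensional free field, $V_N$ converges to a limit $V$, and $\|V-V_N\|_2\lesssim N^{-c}$ for some $c>0$. Hypercontractivity gives
\[
\nu_0\big(V<-C(\log N)^m-1\big)\le C\exp(-c'N^{c/m}),
\]
so $e^{-V}\in L^q(\nu_0)$ for all $q<\infty$.

Finally, let $h$ be smooth. Then $V_N(\omega+sh)$ is a polynomial of degree at most $2m$ in $s$, and it converges in probability for each $s$. Hence its coefficients converge, and $V(\omega+sh)$ has a version which is a polynomial in $s$.

\end{document}
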